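\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\V}{\operatorname{V}}

\begin{document}

\title{A short proof of the existence of $F$-volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Badilla-C\'espedes,
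N\'u\~nez-Betancourt, and Rodr\'iguez-Villalobos that the $F$-volume of a
sequence of ideals with respect to a $p$-family exists. Instead of the lattice
points that define this invariant, we count their complement in a suitable
cube. By the pigeonhole principle, the normalized count is nondecreasing.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this note $R$ is a commutative Noetherian ring whose characteristic is a
prime $p$, and $0\in\NN$. The $F$-threshold $c^J(I)$ compares the ordinary
powers of an ideal $I\subseteq\sqrt{J}$ with the Frobenius powers of $J$. It is
the limit of $\nu^J_I(p^e)/p^e$, where $\nu^J_I(p^e)$ is the largest $n$ with
$I^n\not\subseteq J^{[p^e]}$. This number was introduced for regular rings
\cite{MTW}, later studied for singular ones \cite{HMTW}, and finally shown to
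exist in general \cite{DSNBP}.

Badilla-C\'espedes, N\'u\~nez-Betancourt, and Rodr\'iguez-Villalobos extended
the $F$-threshold to several ideals by counting exponent vectors. The resulting
invariant, the $F$-volume, is related to mixed test ideals, $F$-pure complete
intersections, and Hilbert-Kunz multiplicities \cite{BNR}. Our goal is a simpler
proof of their main theorem, in its general form \cite[Theorem 2.13]{BNR}.

\begin{theoremx}[{see Theorem \ref{ThmLimit}}]\label{MainThm}
Suppose that $\{J_{p^e}\}_{e\in\NN}$ are ideals of $R$ with
$J_{p^e}^{[p]}\subseteq J_{p^{e+1}}$ for every $e$, and that $I_1,\ldots,I_t$
are ideals contained in $\sqrt{J_1}$. Then,
$$
\lim_{e\to\infty}
\frac{\left|\{a\in\NN^t \mid I_1^{a_1}\cdots I_t^{a_t}\not\subseteq J_{p^e}\}\right|}{p^{et}}
$$
exists and is finite. In particular, this holds for $J_{p^e}=J^{[p^e]}$
whenever $I_1,\ldots,I_t\subseteq\sqrt{J}$.
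\end{theoremx}

The original proof, which is the only earlier one that we know, compares two
arbitrary levels $e_1$ and $e_1+e_2$. It covers the rescaled set at the second
level by a refinement of the set at the first level together with a thickened
border. It then bounds the number of border points, shows that their
contribution is negligible, and compares upper and lower limits
\cite[Lemmas 2.9, 2.11, and 2.12, and Theorem 2.13]{BNR}.

Our proof has no border and no error term to estimate. We enclose the set at
level $e$ in a cube and count the \emph{other} points of the cube. If the sides
of the cubes are chosen correctly, each such point produces $p^t$ such points at
level $e+1$, and distinct points produce disjoint sets. Theorem \ref{MainThm}
then follows from the convergence of a bounded monotone sequence. The whole
argument is in Section \ref{SecExistence}, and it relies on no outside result.

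The algebraic ingredient is not new. Lemma \ref{LemmaPigeonhole} is a version of
a standard containment \cite[Lemma 3.2]{DSNBP}, which is used to pass between
levels both for one ideal \cite[Lemma 3.3]{DSNBP} and for several
\cite[Lemma 2.11]{BNR}. The latter also subdivides lattice cells, as we do.
Counting a set through its complement in a bounded region is familiar from work
on local Okounkov bodies (e.g.\ \cite{HJ}). What we add is the choice of cubes
that makes this count monotone.

In Section \ref{SecConsequences}, we read off from the proof an upper bound for
the $F$-volume and a description of it as a Lebesgue measure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of the limit}\label{SecExistence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the proof of Theorem \ref{MainThm}. We first fix the
terminology.

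\begin{definition}[{\cite{HJ,BNR}}]
A \emph{$p$-family} is a collection of ideals $J_\bullet=\{J_{p^e}\}_{e\in\NN}$
that satisfies $J_{p^e}^{[p]}\subseteq J_{p^{e+1}}$ for every $e$. Given ideals
$\underline{I}=I_1,\ldots,I_t$, we set
$$
\V^{J_\bullet}_{\underline{I}}(p^e)
=\{a\in\NN^t\mid I_1^{a_1}\cdots I_t^{a_t}\not\subseteq J_{p^e}\}.
$$
\end{definition}

\begin{lemma}\label{LemmaPigeonhole}
If $\fa=(f_1,\ldots,f_\mu)$, then
$\fa^{pn+(p-1)\mu}\subseteq(\fa^n)^{[p]}$ for every $n\in\NN$.
\end{lemma}

\begin{proof}
Take a monomial $f_1^{k_1}\cdots f_\mu^{k_\mu}$ with $\sum_j k_j=pn+(p-1)\mu$,
and write $k_j=pq_j+r_j$ with $0\leq r_j\leq p-1$. Then, $\sum_j q_j\geq n$, so
the monomial is a multiple of
$(f_1^{q_1}\cdots f_\mu^{q_\mu})^p\in(\fa^n)^{[p]}$.
\end{proof}

\begin{theorem}\label{ThmLimit}
Let $J_\bullet$ be a $p$-family, and let $\underline{I}=I_1,\ldots,I_t$ be
ideals contained in $\sqrt{J_1}$. Then, the sets
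$V_e=\V^{J_\bullet}_{\underline{I}}(p^e)$ are finite, and $|V_e|/p^{et}$
converges.
\end{theorem}

\begin{proof}
Choose $\mu,\ell\geq 1$ such that each $I_i$ is generated by $\mu$ elements and
$I_i^\ell\subseteq J_1$. Set
$$
\varphi(n)=pn+(p-1)\mu
\qquad\text{and}\qquad
N_e=(\ell+\mu)p^e-\mu,
$$
so that $N_0=\ell$ and $N_{e+1}=\varphi(N_e)$. Frobenius powers commute with
products of ideals. Hence, for every $a\in\NN^t$, Lemma \ref{LemmaPigeonhole}
gives
\begin{equation}\label{EqStep}
I_1^{a_1}\cdots I_t^{a_t}\subseteq J_{p^e}
\quad\Longrightarrow\quad
I_1^{\varphi(a_1)}\cdots I_t^{\varphi(a_t)}
\subseteq J_{p^e}^{[p]}\subseteq J_{p^{e+1}}.
\end{equation}
The same step for the single ideal $I_i$ shows, by induction on $e$, that
$I_i^{N_e}\subseteq J_{p^e}$. Thus, $V_e$ lies in the cube
$\{0,\ldots,N_e-1\}^t$. Let $U_e$ be its complement in this cube.

For $a\in U_e$, consider the $p^t$ points of
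$$
C(a)=\{b\in\NN^t\mid \varphi(a_i)\leq b_i<\varphi(a_i+1)\text{ for all } i\}.
$$
They lie in $\{0,\ldots,N_{e+1}-1\}^t$ because $a_i+1\leq N_e$, and they lie
outside $V_{e+1}$ by \eqref{EqStep}. Hence, $C(a)\subseteq U_{e+1}$. Since
$\varphi$ is increasing, the sets $C(a)$ are pairwise disjoint, and so
$$
|U_{e+1}|\geq p^t\,|U_e|.
$$
The sequence $|U_e|/p^{et}$ is therefore nondecreasing. It is bounded by
$(\ell+\mu)^t$, so it converges. Since $|V_e|=N_e^t-|U_e|$, we conclude that
\begin{equation}\label{EqDifference}
\frac{|V_e|}{p^{et}}
=\left(\ell+\mu-\frac{\mu}{p^e}\right)^{t}-\frac{|U_e|}{p^{et}}
\end{equation}
converges as well.
\end{proof}

The limit in Theorem \ref{ThmLimit} is the $F$-volume
$\Vol_F^{J_\bullet}(\underline{I})$. The next example shows that, unlike
$|U_e|/p^{et}$, the sequence that defines it can oscillate forever.

\begin{example}
Let $R=\mathbb{F}_2[[x,y]]$, $\m=(x,y)$, $t=1$, $I_1=\m^3$, and
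$J_{2^e}=\m^{[2^e]}$. Then, $a\in V_e$ if and only if $3a\leq 2^{e+1}-2$. Hence,
$$
\frac{|V_e|}{2^e}=\frac{2}{3}+\frac{(-1)^e}{3\cdot 2^e}.
$$
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First consequences}\label{SecConsequences}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we keep the hypotheses and notation of Theorem \ref{ThmLimit}
and its proof, and we set $L=\ell+\mu$. The original argument also yields an
upper bound for the limit with an error of order $p^{-e}$
\cite[proofs of Lemma 2.12 and Theorem 2.13]{BNR}. Monotonicity recovers such a
bound at once.

\begin{corollary}
For every $e\in\NN$,
$$
\Vol_F^{J_\bullet}(\underline{I})
\leq\frac{|V_e|}{p^{et}}+\frac{t\mu L^{t-1}}{p^e}.
$$
\end{corollary}

\begin{proof}
By \eqref{EqDifference} and the monotonicity of $|U_e|/p^{et}$, we have
$$
\Vol_F^{J_\bullet}(\underline{I})
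\leq L^t-\frac{|U_e|}{p^{et}}
=\frac{|V_e|}{p^{et}}+L^t-\left(L-\frac{\mu}{p^e}\right)^t.
$$
Now use that $x^t-y^t\leq tx^{t-1}(x-y)$ for $0\leq y\leq x$.
\end{proof}

For Frobenius powers in an $F$-pure ring, the $F$-volume is known to be the
measure of a natural region in $\RR^t$ \cite[Proposition 4.5]{BNR}. Our proof
provides a region for every ring and every $p$-family. It also explains the
choice of $\varphi$: after translating all exponents by $\mu$, this map is
multiplication by $p$.

\begin{corollary}
Let
$$
\Omega_e=\bigcup_{a\in U_e}\ \prod_{i=1}^t
\left[\frac{a_i+\mu}{p^e},\frac{a_i+\mu+1}{p^e}\right).
$$
Then, $\Omega_e\subseteq\Omega_{e+1}$ for every $e$, and
$\Vol_F^{J_\bullet}(\underline{I})$ is the Lebesgue measure of
$[0,L)^t\setminus\bigcup_{e\in\NN}\Omega_e$.
\end{corollary}

\begin{proof}
Since $\varphi(n)+\mu=p(n+\mu)$, the cell of $\Omega_e$ indexed by $a$ is the
union of the cells of $\Omega_{e+1}$ indexed by $C(a)$. Thus,
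$\Omega_e\subseteq\Omega_{e+1}$. Each $\Omega_e$ lies in $[0,L)^t$ and has
measure $|U_e|/p^{et}$, so the result follows by taking the limit in
\eqref{EqDifference}.
\end{proof}

\end{document}
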